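\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mx}[1]{\|#1\|_\infty}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cok}{cok}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A universal law for linear complementary pairs of codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

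\begin{document}
\maketitle

\begin{abstract}
It is known when an isometry can turn two linear codes into a linear complementary pair (LCP). We determine how often it does so. Consider cyclic, transitive or asymptotically optimal codes of length $n$ over a fixed finite field, with rate bounded away from $1/2$ and with dimension and codimension at least $(\log n)^3$. Unless the all-one vector is an obstruction, the intersection dimension under a random isometry has the same limiting law as the corank of a uniform random matrix. In the binary case, the proportion of permutations giving an LCP tends to $0.2887\ldots$. We also treat large classes of binary codes of rate $1/2$, where doubly even self-dual codes follow the Poonen--Rains law. A $p$-adic version extends Huang's theorem on random regular digraphs from repetition codes to transitive codes.
\end{abstract}

\section{Introduction}

An {\em $[n,k]$ code} over the finite field $\F_q$ is a subspace $C\subseteq\F_q^n$ of dimension $k$. We write $d(C)$ for its minimum distance, $C^\perp$ for its Euclidean dual and $\Hull(C)$ for $C\cap C^\perp$. Two codes $C,D$ form a {\em linear $\ell$-intersection pair} \cite{GGJT} if $\dim(C\cap D)=\ell$, and a {\em linear complementary pair} (LCP) \cite{CGOOS} if $C\oplus D=\F_q^n$. In direct sum masking \cite{Ngo}, the resistance of an LCP to side channel and fault attacks is measured by its {\em security parameter} $\min\{d(C),d(D^\perp)\}$.

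To construct an LCP with a large security parameter, one takes two good $[n,k]$ codes $C_1,C_2$ and looks for an isometry $\sigma$ for which
$$\ell(\sigma):=\dim\big(C_1\cap\sigma(C_2)^\perp\big)$$
is zero. For $q>2$ a suitable monomial transformation always exists. This was shown by Carlet et al.\ \cite{CMTQ} for $C_1=C_2$ and by Anderson et al.\ \cite{And} in general. For $q=2$, Li, Shi and Ling \cite{LSL} proved that a suitable permutation exists if and only if the all-one vector $\one$ satisfies
\begin{equation}\label{eq-adm}
\one\notin C_1\cap C_2^\perp\quad\text{and}\quad \one\notin C_2\cap C_1^\perp .
\end{equation}
These theorems produce one isometry. They leave open whether complementarity is rare or typical and, more generally, how $\ell(\sigma)$ is distributed.

If $G_1,G_2$ are generator matrices, then $\ell(\sigma)$ is the corank of $G_1PG_2^T$ for a permutation or monomial matrix $P$. The corank of a uniform random $k\times k$ matrix has the classical limiting law
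\begin{equation}\label{eq-CL}
\pi_q(j)=q^{-j^2}\prod_{i=1}^{j}(1-q^{-i})^{-2}\prod_{i\ge1}(1-q^{-i}),\qquad j\ge 0 .
\end{equation}
However, $P$ carries only $O(n\log n)$ random bits, and the entries of $G_1PG_2^T$ are strongly dependent. The mean size of the intersection can be expressed through weight distributions (see Yoshida \cite{Yos}), but these are unknown for most long codes. The case where $C_1=C_2$ is a direct sum of repetition codes of length $d$ is already a well-known problem, since $G_1PG_2^T$ is then the adjacency matrix of a random $d$-regular digraph. Huang \cite{Hua} proved the conjecture that for fixed $d\ge3$ this matrix is nonsingular over $\mathbb Q$ with high probability. For the related model of a sum of $d$ random permutation matrices, M\'esz\'aros \cite{Mes} found the law of the sandpile group, and Nguyen and Wood \cite{NW} used his estimates to find the law of the cokernel. These arguments depend on the block structure of the repetition code. Wood \cite[Open Problem 3.10]{WoodICM} asked which matrices with dependent entries obey the same Cohen--Lenstra laws; see \cite{Gor,Raj} for recent work on other ensembles.

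In this paper, we show that the law \eqref{eq-CL} is universal. It holds for {\em every} pair of cyclic or transitive codes, provided that the rate is bounded away from $1/2$, that $k,n-k\ge(\log n)^3$ and, for permutations, that \eqref{eq-adm} holds (Theorem \ref{thm-main}). The property of these codes that we use is semistability. Asymptotically optimal codes are nearly semistable, and so they obey the same law, although no description of them is known (Corollary \ref{cor-opt}). Over the $p$-adic integers we obtain the Cohen--Lenstra distribution for the cokernel, which contains Huang's theorem for digraphs as a special case (Theorem \ref{thm-cok}). At rate $1/2$ the answer can change. For doubly transitive binary codes, among others, we obtain \eqref{eq-CL} when the codes are not both close to self-dual, and two different laws when both are self-dual (Theorem \ref{thm-half}). One of these is the law proposed by Poonen and Rains \cite{PR} for Selmer groups of elliptic curves.

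As in \cite{Hua,Mes,Wood}, we compute moments. Each moment is an inner product of two complete weight enumerators. The main step shows that this inner product is determined by the behaviour of the enumerators near finitely many points. These are the extremizers of the Hausdorff--Young inequality when the rate differs from $1/2$, and the stabilizer states at rate $1/2$. No knowledge of the weight distributions is required.

Section 2 collects notation and basic inequalities. Section 3 proves the localization formula. Section 4 treats rates bounded away from $1/2$, and Section 5 treats binary codes of rate near $1/2$. Section 6 concludes.

\section{Preliminaries}

Codes are members of sequences whose lengths $n$ tend to infinity. The field is fixed, and $K,c$ denote positive constants, independent of $n$, which may change from line to line. We work over a ring $\cO$ with a group $T$ of scalars, in one of two models:
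\begin{itemize}
\item[(P)] $\cO$ is a prime field $\F_p$ or the ring $\Z_p$ of $p$-adic integers, and $T=\{1\}$;
\item[(M)] $\cO=\F_q$ with $q>2$, and $T=\F_q^*$.
\end{itemize}
The {\em random isometry} $\sigma$ permutes the coordinates uniformly and multiplies them by independent uniform elements of $T$. Note that $\sigma(C)^\perp$ and $\sigma(C^\perp)$ have the same distribution. A pair of $[n,k]$ codes is {\em admissible} in model (P) if \eqref{eq-adm} holds. In model (M) every pair is admissible.

An $[n,k]$ code over $\Z_p$ is the row span of a $k\times n$ matrix of rank $k$ modulo $p$. For such a code, admissibility, information sets and the numbers $\dim C_S$ below refer to its reduction modulo $p$.

For a set $S$ of coordinates, let $C_S$ be the subcode of words supported in $S$. The {\em defect} of an $[n,k]$ code is
$$b(C)=\max_S\Big(\dim C_S-\frac kn|S|\Big)\ge0 .$$
We call $C$ {\em semistable} if $b(C)=0$. For codes of full support this is the notion of Randriambololona \cite{Ran}. A code is {\em transitive} if its monomial automorphism group is transitive on the coordinates. Examples are cyclic, constacyclic and group codes.

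For $0<R<1$, let $\Delta_q(R)$ be the supremum of $\limsup d(C)/n$ over all sequences of codes over $\F_q$ with $\liminf k/n\ge R$. It is positive by the Gilbert--Varshamov bound. A sequence is {\em asymptotically optimal} of rate $R$ if $k/n\to R$ and $d(C)/n\to\Delta_q(R)$.

\begin{lem}\label{lem-defect}
We have $b(C^\perp)=b(C)$. Transitive codes and self-dual codes are semistable. Asymptotically optimal codes satisfy $b(C)=o(n)$.
\end{lem}

\begin{proof}
The first claim follows from $\dim (C^\perp)_S=|S|-k+\dim C_{S^c}$. For an information set $I$ we have $\dim C_S\le|I\cap S|$. Averaging over the images of $I$ under a transitive group gives $\dim C_S\le k|S|/n$. If $C$ is self-dual, then $C_S$ is self-orthogonal of length $|S|$, so $\dim C_S\le|S|/2$.

Finally, suppose that $\dim C_S\ge k|S|/n+\eps n$ along a subsequence of an asymptotically optimal sequence. Then $\eps n\le|S|\le(1-\eps)n$. As a code of length $|S|$, $C_S$ has rate at least $k/n$ and relative distance at least $d(C)/((1-\eps)n)$. This contradicts the definition of $\Delta_q(R)$.
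\end{proof}

Fix a finite $\cO$-module $A$, and put $Q=|A|$. If $C$ has generator matrix $G$, let $C(A)=\{aG: a\in A^k\}\subseteq A^n$. Thus $C(\F_q^m)=C^m$. Putting $G$ in systematic form shows the following. A word of $C(A)$ is determined by its entries on an information set, $C(A)\cap H^n=C(H)$ for every submodule $H$, and the annihilator of $C^\perp(A)$ is $C(\widehat A)$, where $\widehat A$ is the character group of $A$.

Norms $\|\cdot\|_r$ and the Hermitian product $\langle\cdot,\cdot\rangle$ on $\mathbb C^A$ refer to counting measure, and $r'=r/(r-1)$. The next lemma is a form of Finner's inequality \cite{Fin}. Similar entropy bounds for transitive codes appear in \cite{RS}. We write $\Ent$ for Shannon entropy.

\begin{lem}\label{lem-BL}
Let $r\ge1$, and suppose that $\dim C_S\le|S|/r+b$ for all $S$. Then for all nonnegative functions $f_1,\dots,f_n$ on $A$,
$$\sum_{x\in C(A)}\prod_{i=1}^n f_i(x_i)\le Q^b\prod_{i=1}^n\|f_i\|_r .$$
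\end{lem}

\begin{proof}
We may assume that the sum $\Sigma$ is positive. Let $U$ equal $x\in C(A)$ with probability $\prod_i f_i(x_i)/\Sigma$, so that $\log\Sigma=\Ent(U)+\sum_i\E\log f_i(U_i)$. Choose an information set $I$ greedily, in increasing order of $\Ent(U_i)$. For $S_t=\{i:\Ent(U_i)>t\}$ we then have $|I\cap S_t|=\dim C_{S_t}$. Hence
$$\Ent(U)\le\sum_{i\in I}\Ent(U_i)=\int_0^{\log Q}|I\cap S_t|\,dt\le\frac1r\sum_i\Ent(U_i)+b\log Q .$$
Jensen's inequality gives $\frac1r\Ent(U_i)+\E\log f_i(U_i)\le\log\|f_i\|_r$, and the result follows.
\end{proof}

The {\em complete weight enumerator} of $X\subseteq A^n$ is $W_X(v)=\sum_{x\in X}\prod_iv(x_i)$, where $v\in\mathbb C^A$. Let $V\subseteq\mathbb C^A$ be the space of $T$-invariant functions. Let $f=\sum f_\gamma\zeta^\gamma$ and $g=\sum g_\gamma\zeta^\gamma$ be forms of degree $n$ on $V$, written in orthonormal coordinates $\zeta$. Their Bombieri product
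$$[f,g]=\sum_\gamma\binom n\gamma^{-1}f_\gamma\overline{g_\gamma}$$
is the inner product of the corresponding symmetric tensors, so it does not depend on the orthonormal basis.

\begin{lem}\label{lem-pair}
{\rm(1)} For $X,Y\subseteq A^n$ we have $\E|X\cap\sigma(Y)|=[W_X,W_Y]$.

{\rm(2)} If $r>1$, and $|f(v)|\le B_1\|v\|_r^n$ and $|g(v)|\le B_2\|v\|_{r'}^n$ for all $v\in V$, then $|[f,g]|\le(n+1)^{2Q}B_1B_2$.
\end{lem}

\begin{proof}
Use the basis $|O|^{-1/2}1_O$, where $O$ runs over the $T$-orbits in $A$.

(1) Let $X_\gamma$ be the set of words of $X$ with $\gamma_O$ entries in each orbit $O$. The term of $[W_X,W_Y]$ indexed by $\gamma$ is $|X_\gamma||Y_\gamma|\big/\big(\binom n\gamma\prod_O|O|^{\gamma_O}\big)$. This equals $\E|X_\gamma\cap\sigma(Y_\gamma)|$.

(2) Put $\mu=\gamma/n$. Apply Cauchy's estimate to $f$ on the torus where $|v|=(\mu_O/|O|)^{1/r}$ on each $O$, and to $g$ on the analogous torus with exponent $1/r'$. The two radii of the coordinate $\zeta_O$ have product $\mu_O$. Hence $|f_\gamma g_\gamma|\le B_1B_2\mu^{-\gamma}$. There are at most $(n+1)^Q$ values of $\gamma$, and $\binom n\gamma\mu^\gamma\ge(n+1)^{-Q}$.
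\end{proof}

The proof of (1) works term by term, and for any action of $T$ on a finite alphabet. We will also need a moment criterion of the kind used in \cite{HB,FK}.

\begin{lem}\label{lem-mom}
Let $\ell_n$ and $\ell$ be random nonnegative integers with $\E q^{m\ell_n}\to M_m:=\E q^{m\ell}<\infty$ for every $m\ge0$. Suppose that $M_m=o(q^{m(m+1)/2})$, or that $M_m=o(q^{m(m+3)/2})$ and $\E(-1)^{\ell_n}\to\E(-1)^\ell$. Then $\ell_n\to\ell$ in distribution.
\end{lem}

\begin{proof}
Each moment is bounded in $n$. So the sequence is tight, and any subsequential limit $\ell'$ has the moments $M_m$. The entire function $F(z)=\E z^\ell-\E z^{\ell'}$ vanishes at $1,q,q^2,\dots$, and $|F|\le2M_m$ on $|z|=q^m$. If $F\ne0$, Jensen's formula gives $M_m\ge cq^{m(m+1)/2}$. If also $F(-1)=0$, it gives $M_m\ge cq^{m(m+3)/2}$. Hence $F=0$.
\end{proof}

It is classical that $\sum_j\pi_q(j)q^{mj}$ is the number of subspaces of $\F_q^m$. This number is $O(q^{m^2/4})$, so Lemma \ref{lem-mom} applies to $\pi_q$.

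\section{A localization formula for weight enumerators}

In this section $r\ge2$ may depend on $n$, and all constants are independent of $r$. We put $\kappa=n/r$.

A nonzero $s\in V$ is {\em flat} if it has modulus $1$ on its support $L$. Write $h=|L|$. Every $w\in V$ has a unique decomposition
$$w=w_0s+z,\qquad z\perp s,\qquad z=z'+z'',$$
where $z'$ is supported on $L$ and $z''$ is supported off $L$. For $w\neq 0$ put
$$\omega_s(w)=\big(\|w_0s\|_{r'}/\|w\|_{r'}\big)^r,$$
and call $w$ {\em $\eps$-close} to $s$ if $\omega_s(w)>e^{-\eps}$.

\begin{lem}\label{lem-close}
Let $z\perp s$ and $\eta(z)=\mx{z'}^2+r\mx{z''}^{r'}$. We always have $\omega_s\le1$. There is $c>0$ such that, if $\eps$ is small enough and $s+z$ is $\eps$-close to $s$, then
$$\|s+z\|_{r'}^r\ge h^{r-1}e^{c\eta(z)}\quad\text{and}\quad\mx z^2\le\eta(z)\le\eps/c .$$
\end{lem}

\begin{proof}
For $|\zeta|\le1/2$, Taylor's formula gives $|1+\zeta|^{r'}\ge1+r'\operatorname{Re}\zeta+|\zeta|^2/(3r)$. The function $\bar sz'$ has sum zero on $L$. So for $\mx z\le1/2$,
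$$\|s+z\|_{r'}^{r'}\ge h+\frac{\mx{z'}^2}{3r}+\mx{z''}^{r'}.$$
Raising this to the power $r/r'=r-1$ gives the first inequality for all such $z$. Since $\|s\|_{r'}^r=h^{r-1}$, it says that $\omega_s(s+z)\le e^{-c\eta(z)}$. Also $\mx z^2\le\eta(z)$ in this range.

For arbitrary $z\perp s$, the convex function $t\mapsto\|s+tz\|_{r'}$ therefore has its minimum at $0$ and is nondecreasing for $t\ge0$. Thus $\omega_s\le1$, and $\omega_s(s+z)\le e^{-c/4}$ when $\mx z\ge1/2$. The lemma follows for $\eps<c/4$.
\end{proof}

Let $\cS$ be a fixed finite set of pairwise nonproportional flat vectors. By Lemma \ref{lem-close}, for small $\eps$ no vector is $\eps$-close to two members of $\cS$. For a form $g$ of degree $n$, define forms $g_j^s$ by
$$g(w_0s+tz)=\sum_{j=0}^n t^jg_j^s(w).$$

\begin{prop}\label{prop-loc}
Fix a sufficiently small $\eps>0$ and a constant $c_0>0$. Let $f,g$ be forms of degree $n$ with $|f(w)|\le B\|w\|_r^n$ and $|g(w)|\le B\|w\|_{r'}^n$ on $V$. Suppose that
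\begin{itemize}
\item[\rm(a)] $|g(w)|\le Be^{-c_0\kappa}\|w\|_{r'}^n$ if $w$ is not $\eps$-close to any $s\in\cS$;
\item[\rm(b)] $|g(s+tz)|\le B\|s+z\|_{r'}^n$ if $s\in\cS$, $z\perp s$, $|t|=2$ and $s+z$ is $\eps$-close to $s$.
\end{itemize}
Then for every sufficiently small fixed $\delta>0$, and $J=\delta\kappa/\log r$,
$$[f,g]=\sum_{s\in\cS}\ \sum_{0\le j\le J}[f_j^s,g_j^s]+O\big(B^2n^Ke^{-cJ}\big).$$
\end{prop}

\begin{proof}
Let $\|w\|_{r'}=1$. If $w$ is not $\eps$-close to $s$, then $\|w_0s\|_{r'}\le1-\eps/(2r)$ and $\|z\|_{r'}\le2$. Cauchy's estimate on the circle $|t|=\eps/(8r)$ gives
$$|g_j^s(w)|\le B(8r/\eps)^j\big(1-\eps/(4r)\big)^n\le Be^{-\eps\kappa/8}\qquad(j\le J),$$
provided that $\delta$ is small. If $w$ is $\eps$-close to $s$, then (b) gives $|g_j^s(w)|\le B2^{-j}$ for all $j$, so that $|g(w)-\sum_{j\le J}g_j^s(w)|\le B2^{1-J}$.

Now $w$ is close to at most one $s$, and (a) applies if it is close to none. In both cases
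$$\Big|g(w)-\sum_{s\in\cS}\sum_{j\le J}g_j^s(w)\Big|\le KBne^{-cJ}.$$
Pair this difference with $f$ and use Lemma \ref{lem-pair}(2). Finally $[f,g_j^s]=[f_j^s,g_j^s]$, as one sees in an orthonormal basis containing $s/\sqrt h$.
\end{proof}

The terms of the formula are estimated as follows.

\begin{lem}\label{lem-coef}
We have $[f_0^s,g_0^s]=h^{-n}f(s)\overline{g(s)}$. Let $(e_i)$ be an orthonormal basis of $s^\perp\cap V$. Suppose that $|f(s+\sum\zeta_ie_i)|\le F$ whenever all $|\zeta_i|\le\alpha_i$, and that $|g(s+\sum\zeta_ie_i)|\le G$ whenever all $|\zeta_i|\le\beta_i$. If $\alpha_i\beta_i=\rho$ for every $i$, then for $j\ge1$,
$$|[f_j^s,g_j^s]|\le h^{-n}FG\Big(\frac{Q^2j}{n\rho}\Big)^j .$$
\end{lem}

\begin{proof}
Let $F_\gamma,G_\gamma$ be the coefficients of these two polynomials in $\zeta$. Then
$$[f_j^s,g_j^s]=h^{j-n}\sum_{|\gamma|=j}\binom n{n-j,\gamma}^{-1}F_\gamma\overline{G_\gamma}.$$
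There are at most $Q^j$ terms. Each multinomial coefficient is at least $(n/j)^j$, and $|F_\gamma G_\gamma|\le FG\rho^{-j}$ by Cauchy's estimate.
\end{proof}

For fixed $\alpha,K>0$ and small enough $\delta$, we have $K(j/\kappa)^\alpha\le1/2$ for all $j\le J$. Therefore
\begin{equation}\label{eq-sum}
\sum_{1\le j\le J}\big(K(j/\kappa)^\alpha\big)^j=O(\kappa^{-\alpha}).
\end{equation}

\section{The intersection law for semistable codes}

\subsection{Estimates from the Hausdorff--Young inequality}

For $w\in\mathbb C^A$ and $\chi\in\widehat A$, put
$$\widehat w(\chi)=\sum_{a\in A}w(a)\chi(a),\qquad N_r(w)=Q^{-1/r}\|\widehat w\|_r .$$
The Hausdorff--Young inequality states that $N_r(w)\le\|w\|_{r'}$ for $r\ge2$. By a theorem of Hewitt and Hirschman \cite{HH}, for $2<r<\infty$ equality holds exactly for the multiples of the functions $\chi1_{a+H}$, where $\chi$ is a character and $a+H$ is a coset of a subgroup. In this section, $\cS$ consists of those functions $\chi1_{a+H}$ that lie in $V$, one from each proportionality class.

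\begin{lem}\label{lem-local}
For $s\in\cS$, $z\perp s$ and $r\ge2$,
\begin{align}
\|s+z\|_r^r&\le h\exp\big(r^2\mx{z'}^2+Q\mx{z''}^r\big),\label{eq-loc1}\\
N_r(s+z)^r&\le h^{r-1}\exp\big(Q^2r^2\mx{z''}^2+Q(Q\mx z)^r\big).\label{eq-loc2}
\end{align}
\end{lem}

\begin{proof}
We have $|1+\zeta|^r\le\exp(r\operatorname{Re}\zeta+r|\zeta|^2/2)$, and $\zeta=\bar sz'$ has mean zero on $L$. By Hoeffding's lemma, the mean of $|1+\zeta|^r$ over $L$ is at most $\exp(r^2\mx{z'}^2)$. This proves \eqref{eq-loc1}, in fact for any flat vector on a set of size $Q$.

The vector $\widehat s/h$ is flat, with a support $L^*$ of size $Q/h$, and it is orthogonal to $\widehat z$. For $\chi\in L^*$, the number $\widehat{z'}(\chi)$ is a multiple of $\langle z',s\rangle=0$. Thus $|\widehat z|\le Q\mx{z''}$ on $L^*$, and $|\widehat z|\le Q\mx z$ everywhere. Applying \eqref{eq-loc1} to $(\widehat s+\widehat z)/h$ gives \eqref{eq-loc2}.
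\end{proof}

\begin{lem}\label{lem-HY}
Fix $r_0>2$. For each sufficiently small $\eps>0$ there is $c_0>0$ such that, for all $r\ge r_0$,
\begin{itemize}
\item[\rm(a)] $N_r(w)^r\le e^{-c_0}\|w\|_{r'}^r$ if $w\in V$ is not $\eps$-close to any $s\in\cS$;
\item[\rm(b)] $N_r(s+tz)\le\|s+z\|_{r'}$ if $s\in\cS$, $z\perp s$, $|t|=2$ and $s+z$ is $\eps$-close to $s$.
\end{itemize}
\end{lem}

\begin{proof}
(b) By Lemma \ref{lem-close}, $\eta=\eta(z)$ is small, and
$$r^2\mx{z''}^2\le r^{2/r}\eta^{2-2/r}\le3\eta^{2-2/r_0},\qquad(2Q\mx z)^r\le(4Q^2\eta)^{r_0/2}.$$
Both bounds are $o(\eta)$ as $\eta\to0$. Compare \eqref{eq-loc2}, applied to $tz$, with the lower bound in Lemma \ref{lem-close}.

(a) Otherwise there are $r_i\ge r_0$ and $w_i\in V$, not $\eps$-close to any $s$ for the exponent $r_i$, such that $(N_{r_i}(w_i)/\|w_i\|_{r_i'})^{r_i}\to1$. We may assume that $\|w_i\|_1=1$, that $w_i\to w$ and that $r_i\to r\le\infty$. It suffices to find $s\in\cS$ with $\omega_s(w_i)\to1$.

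{\bf Case 1.} If $r<\infty$, then $N_r(w)=\|w\|_{r'}$. So $w$ is a multiple of some $s\in\cS$, and $\omega_s(w_i)\to1$ by continuity.

{\bf Case 2.} Suppose that $r=\infty$. Let $L=a+H$ be the smallest coset containing the support of $w$, and let $h=|H|$. Regarding $|w|$ as a probability distribution, we have
$$\|w_i\|_{r_i'}^{r_i}=\Big(\sum_x|w_i(x)|^{r_i'}\Big)^{1/(r_i'-1)}\longrightarrow e^{-\Ent(|w|)}\ge\frac1h .$$
Let $L^*=\{\chi:|\widehat w(\chi)|=1\}$. A character $\chi$ lies in $L^*$ exactly when $\chi w$ has constant argument on its support. Hence $L^*$ is empty or is a coset of the annihilator of $H$. Since $|\widehat{w_i}|\le1$,
$$N_{r_i}(w_i)^{r_i}=\frac1Q\sum_{\chi\in L^*}|\widehat{w_i}(\chi)|^{r_i}+o(1)\le\frac1h+o(1).$$
Both inequalities must be asymptotic equalities. Thus $|w|$ is uniform on $L$ and $L^*\neq\emptyset$, so $w$ is a multiple of some $s\in\cS$. Moreover, $|\widehat{w_i}(\chi)|=1-o(1/r_i)$ for all $\chi\in L^*$.

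Put $\alpha_i=|\langle w_i,s\rangle|$, so that $\alpha_i\to1$. The $\ell_1$ norm of $w_i$ off $L$ is at most $1-\alpha_i$. By Parseval's identity on $A/H$, the mean of $|\widehat{w_i}|^2$ over $L^*$ is at most
$$\alpha_i^2+(1-\alpha_i)^2=1-2\alpha_i(1-\alpha_i).$$
Hence $\alpha_i=1-o(1/r_i)$, and $\omega_s(w_i)=\alpha_i^{r_i}/(h\|w_i\|_{r_i'}^{r_i})\to1$.
\end{proof}

\subsection{The limiting distribution}

Let $C_1,C_2$ be $[n,k]$ codes over $\cO$. From now on, put $X=C_1(A)$ and $Y=C_2^\perp(A)$. Condition \eqref{eq-adm} enters only through the next lemma.

\begin{lem}\label{lem-mainterm}
If $(C_1,C_2)$ is admissible, then $\sum_{s\in\cS}h^{-n}W_X(s)\overline{W_Y(s)}$ is the number of submodules of $A$.
\end{lem}

\begin{proof}
For a submodule $H$, the vector $s=1_H$ contributes $h^{-n}h^kh^{n-k}=1$. We show that no other $s=\chi1_{a+H}$ contributes.

In model (M), the $T$-invariance of $s$ implies that $H$ is a subspace. For $t\in T\setminus\{1\}$ it also gives $(t-1)a\in H$, and then $\chi((t-1)x)=1$ for all $x\in H$. So $s=1_H$.

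In model (P), every subgroup is a submodule. Suppose that $W_X(s)W_Y(s)\ne0$, and let $D\in\{C_1,C_2^\perp\}$. Then $D(A/H)$ contains the constant word with entries $a+H$. By \eqref{eq-adm}, one of the two codes $D$ has a parity check whose coordinate sum is a unit. Hence $a\in H$, and
$$W_{D(A)}(s)=\sum_{x\in D(H)}\chi(x_1+\dots+x_n).$$
By \eqref{eq-adm} again, one of the two codes has a word whose coordinate sum is a unit. For that code, summation maps $D(H)$ onto $H$. So $\chi$ is trivial on $H$.
\end{proof}

We consider two hypotheses. Both include the requirement that $k/n$ is bounded away from $1/2$.
\begin{itemize}
\item[(I)] The defects $b(C_1),b(C_2)$ are bounded, and $\min\{k,n-k\}\ge(\log n)^3$.
\item[(II)] The ring $\cO$ is a field, $b(C_1),b(C_2)=o(n)$, and $k$, $n-k$, $d(C_1)$, $d(C_2)$ are all at least $cn$.
\end{itemize}

\begin{prop}\label{prop-moments}
If $(C_1,C_2)$ is admissible and satisfies {\rm(I)} or {\rm(II)}, then $\E|X\cap\sigma(Y)|$ tends to the number of submodules of $A$.
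\end{prop}

\begin{proof}
Let $\kappa=\min\{k,n-k\}$ and $r=n/\kappa$, so that $r\ge r_0$ for a fixed $r_0>2$. Let $f$ be the enumerator of the smaller of $X,Y$, and $g$ that of the larger. Put $B=Q^{\max\{b(C_1),b(C_2)\}}$.

Lemmas \ref{lem-defect} and \ref{lem-BL} give $|f(w)|\le B\|w\|_r^n$. Write the larger code as $D^\perp(A)$, where $D$ has dimension $\kappa$. By the MacWilliams identity and the same lemmas,
$$|g(w)|=Q^{-\kappa}\big|W_{D(\widehat A)}(\widehat w)\big|\le BN_r(w)^n\le B\|w\|_{r'}^n .$$
By Lemma \ref{lem-HY}, Proposition \ref{prop-loc} applies. Its error term is $o(1)$: under (I) we have $B=O(1)$ and $J\ge\delta(\log n)^2$, and under (II) we have $B=e^{o(n)}$ and $J\ge cn$. By Lemmas \ref{lem-pair}(1), \ref{lem-coef} and \ref{lem-mainterm}, it remains to show that
\begin{equation}\label{eq-rest}
\sum_{1\le j\le J}[f_j^s,g_j^s]\to0\qquad\text{for each }s\in\cS .
\end{equation}

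{\bf Case 1.} Assume (I). Choose an orthonormal basis of $s^\perp\cap V$ in which every vector is supported either on $L$ or off $L$. Put
$$\rho_1=Q^{-2}r^{-1}(j/\kappa)^{1/2}\ \le\ \rho_2=Q^{-2}(j/\kappa)^{1/r}.$$
For $f$, use the radius $\rho_1$ for basis vectors on $L$ and $\rho_2$ for those off $L$. For $g$, make the opposite choice. By Lemma \ref{lem-local}, on these polydiscs
$$|f|\le Bh^\kappa e^{(Q+1)j}\quad\text{and}\quad|g|\le Bh^{n-\kappa}e^{(Q+1)j}.$$
Since $j/(n\rho_1\rho_2)=Q^4(j/\kappa)^{1/2-1/r}$, Lemma \ref{lem-coef} gives
$$|[f_j^s,g_j^s]|\le B^2\big(K(j/\kappa)^{1/2-1/r_0}\big)^j .$$
Now \eqref{eq-rest} follows from \eqref{eq-sum}.

{\bf Case 2.} Assume (II), and take $\delta$ so small that $2J<\min\{d(C_1),d(C_2)\}$. Write $s=\chi1_{a+H}$, and choose a basis in which $A=\F_q^t\times\F_q^{m-t}$ and $H=\F_q^t\times\{0\}$. Let $\mathcal F$ be the unitary Fourier transform in the first factor. It maps $V$ onto the space of functions invariant under $(\xi,y)\mapsto(\lambda^{-1}\xi,\lambda y)$ for $\lambda\in T$. The function $\mathcal Fs$ is supported at a single point $u$. The MacWilliams identity gives
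$$W_X(v)=q^{t(k-n/2)}W_{X'}(\mathcal Fv),\qquad W_Y(v)=q^{t(n/2-k)}W_{Y'}(\mathcal Fv),$$
where $X'=(C_1^\perp)^t\times C_1^{m-t}$ and $Y'=C_2^t\times(C_2^\perp)^{m-t}$. Apply Lemma \ref{lem-pair}(1) term by term with the new action of $T$. The sum in \eqref{eq-rest} is then the expected number of words of $X'\cap\sigma(Y')$ whose distance from $(u,\dots,u)$ lies between $1$ and $J$.

Each of the $m$ components of such a word lies in $C_1$ or in a code equivalent to $C_2$. So for each $\sigma$ there is at most one such word. In model (M) we have $u=0$, and there is none.

In model (P), some component is a nonconstant word within distance $J$ of a constant word, and it lies in $C_1\cap\sigma(C_2)^\perp$ or in $\sigma(C_2)\cap C_1^\perp$. Each $C_i$ contains at most $p$ words within distance $J$ of a constant word. It therefore suffices to show that a random permutation of a fixed nonconstant word of this kind is orthogonal to $C\in\{C_1,C_2\}$ with probability $o(1)$.

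Condition on the positions of all but one of its exceptional entries. The last position is uniform on a set of size at least $n/2$, and orthogonality prescribes the column of a generator matrix of $C$ at that position. If $\nu$ columns are equal and $S$ is the set of the other positions, then
$$k-1\le\dim C_S\le k-k\nu/n+b(C).$$
So the probability is at most $2(b(C)+1)/k=o(1)$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $(C_1,C_2)$ be an admissible pair of $[n,k]$ codes over $\F_q$ satisfying {\rm(I)} or {\rm(II)}. Then for every $j\ge0$,
$$\lim_{n\to\infty}\Pr\big(\dim(C_1\cap\sigma(C_2)^\perp)=j\big)=\pi_q(j).$$
In particular, $(C_1,\sigma(C_2)^\perp)$ is an LCP with probability tending to $\prod_{i\ge1}(1-q^{-i})$. This applies to every admissible pair of transitive codes with $k/n$ bounded away from $1/2$ and $\min\{k,n-k\}\ge(\log n)^3$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-moments} with $A=\F_q^m$, the moment $\E q^{m\ell(\sigma)}$ tends to the number of subspaces of $\F_q^m$. Apply Lemma \ref{lem-mom}. The last claim follows from Lemma \ref{lem-defect}.
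\end{proof}

\begin{cor}\label{cor-opt}
Let $C$ run through an asymptotically optimal sequence of codes over $\F_q$ of rate $R\ne1/2$. If $q=2$, assume that $\one\notin\Hull(C)$. Then the proportion of monomial transformations $\sigma$ for which $(C,\sigma(C)^\perp)$ is an LCP tends to $\prod_{i\ge1}(1-q^{-i})$. Each such LCP has security parameter $d(C)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem-defect}, hypothesis (II) holds for $C_1=C_2=C$.
\end{proof}

\begin{example}
A binary code of odd length never has $\one$ in its hull. So Theorem \ref{thm-main} applies with $C_1=C_2$ to every binary cyclic code of odd length in the stated range. The proportion of LCPs tends to $\pi_2(0)=0.2887\ldots$, and $\E2^{\ell(\sigma)}\to2$. For the $[15,5,7]$ BCH code this mean is already $1+15\cdot435/\binom{15}8=2.013\ldots$.
\end{example}

\begin{remark}
Large minimum distance alone does not suffice. Let $D$ be an $[N,9N/10]$ code whose distance and dual distance are linear in $N$, and let $C_1=C_2=D\oplus D^\perp\oplus D^\perp$. With high probability the first block meets the image of the last two in $(2/3+o(1))N$ positions. A vector supported there lies in $C_1\cap\sigma(C_2)^\perp$ as soon as it satisfies $3N/10$ linear equations. Hence $\ell(\sigma)\ge N/3$ with high probability.
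\end{remark}

\subsection{Cokernels and random regular digraphs}

\begin{theorem}\label{thm-cok}
Let $G_1,G_2$ be $k\times n$ matrices over $\Z_p$ whose reductions modulo $p$ generate an admissible pair of $[n,k]$ codes satisfying {\rm(I)}. Let $P$ be a uniform permutation matrix. Then for every finite abelian $p$-group $\Gamma$,
$$\lim_{n\to\infty}\Pr\big(\cok(G_1PG_2^T)\cong\Gamma\big)=\frac1{|\operatorname{Aut}\Gamma|}\prod_{i\ge1}(1-p^{-i}).$$
In particular, $\det(G_1PG_2^T)\ne0$ with probability tending to $1$.
\end{theorem}

\begin{proof}
Let $A$ be a finite abelian $p$-group. Homomorphisms from the cokernel to $A$ correspond to vectors $a\in A^k$ with $aG_1P\in Y$. By Proposition \ref{prop-moments}, their expected number tends to the number of subgroups of $A$. By induction on $|A|$, the expected number of surjections onto $A$ tends to $1$. Wood \cite[Theorem 3.1 and proof of Corollary 3.4]{Wood} showed that these limits, for all $A$, imply the stated formula. The limiting probabilities sum to $1$, so the cokernel is finite with probability tending to $1$.
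\end{proof}

\begin{example}
Let $d\ge3$, $p\nmid d$ and $G_1=G_2=I_k\otimes(1,\dots,1)$, with $d$ ones. This code is transitive of rate $1/d$, and $\one$ is not in its dual. The integer matrix $G_1PG_2^T$ is the adjacency matrix of the configuration model of $d$-regular digraphs on $k$ vertices. So we recover the nonsingularity theorem of Huang \cite{Hua} for digraphs.
\end{example}

\section{Binary codes of rate one half}

In this section $q=2$ and $k/n\to1/2$. At $r=2$ the Hausdorff--Young inequality is an identity, so a different argument is needed.

Let $\E_\lambda$ denote expectation over a random set $S$ containing each coordinate independently with probability $\lambda$. A sequence of codes has {\em property} (E) if there is a constant $K$ such that
$$\E_\lambda\dim C_S+\E_\lambda\dim(C^\perp)_S\le Kn\lambda^3\qquad\text{for all }\lambda\in[0,1]$$
and all large $n$. Thus $C$ and $C^\perp$ lose little information under rare erasures.

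\begin{lem}\label{lem-E}
Property {\rm(E)} holds if $d(C),d(C^\perp)\ge cn$. It also holds if $C$ is doubly transitive and $k/n\to1/2$.
\end{lem}

\begin{proof}
In the first case use $\dim C_S\le n\binom{|S|}3/\binom{d(C)}3$. In the second case, the derivative of $\E_\lambda\dim C_S$ is $n\,e(\lambda)$, where $e(\lambda)$ is the probability that a given coordinate is not determined by the other unerased coordinates. Doubly transitive codes achieve capacity on the erasure channel \cite{KKMPSU}, so $e(1/4)\to0$. The probability of an increasing event satisfies $e(\lambda^\gamma)\le e(\lambda)^\gamma$ for $\gamma\ge1$ \cite[Theorem 2.38]{Gri}. Hence $e(\lambda)\le\lambda^2$ for all $\lambda\le1/4$ once $n$ is large. For $\lambda>1/4$ the required bound is trivial. Both arguments apply equally to $C^\perp$.
\end{proof}

\subsection{Weight enumerators near stabilizer states}

The first step of the next proof is an elementary case of an inequality of Samorodnitsky \cite{Sam}.

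\begin{lem}\label{lem-cubic}
Fix $M$. Let $D_1,\dots,D_M$ have property {\rm(E)}, and let $Z=D_1\times\dots\times D_M\subseteq(\F_2^M)^n$. Let $\Lambda$ be a subspace of $\F_2^M$ with information set $I$. Suppose that $F\ge0$ is a function on $\F_2^M$ with mean $1$ on $\Lambda$, and that $\mx{F-1_\Lambda}\le\theta\le2^{-M-1}$. Then
$$W_Z(F)\le e^{Kn\theta^3}\prod_{j\in I}|D_j| .$$
\end{lem}

\begin{proof}
Let $Z'$ be a product of at most $M$ codes with property (E), and put $\phi(S)=|Z'_S|$. Adding a coordinate to $S$ multiplies $\phi$ by a factor in $[1,2^M]$. For $x$ in this interval and $\lambda=2^M\tau\le1$, we have
$$\log(1-\tau+\tau x)\le\tau(x-1)\le\lambda\log x.$$
Conditioning on one coordinate at a time therefore gives $\log\E_\tau\phi\le\E_\lambda\log\phi\le Kn\tau^3$. So for every word $y$,
\begin{equation}\label{eq-sparse}
\sum_{x\in Z'}\tau^{d(x,y)}=\E_\tau\big|\{x\in Z':x=y\text{ off }S\}\big|\le\E_\tau\phi\le e^{Kn\tau^3}.
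\end{equation}

Write $\Lambda=\{(u,\varphi(u)):u\in\F_2^I\}$ and $F_0(u)=F(u,\varphi(u))\ge1/2$. Then $F(u,u')\le2\theta F_0(u)$ for $u'\ne\varphi(u)$. Sum first over the factors outside $I$, using \eqref{eq-sparse} with $\tau=2\theta$. This gives $W_Z(F)\le e^{Kn\theta^3}W_{Z_0}(F_0)$, where $Z_0=\prod_{j\in I}D_j$.

By the MacWilliams identity, $W_{Z_0}(F_0)=|Z_0|\,W_{Z_0^\perp}(2^{-|I|}\widehat{F_0})$. The function $2^{-|I|}\widehat{F_0}$ equals $1$ at zero and has modulus at most $\theta$ elsewhere. A second use of \eqref{eq-sparse} completes the proof.
\end{proof}

Let $A=\F_2^m$. The {\em ambiguity function} of $w\in\mathbb C^A$ is
$$\cA_w(a,\xi)=\sum_{x\in A}(-1)^{\xi\cdot x}w(x+a)\overline{w(x)}=\langle U_{a,\xi}w,w\rangle,\qquad(a,\xi)\in\F_2^{2m},$$
where the $U_{a,\xi}$ are the unitary Pauli operators. Orthogonality of characters gives
\begin{equation}\label{eq-moyal}
\langle\cA_v,\cA_w\rangle=Q|\langle v,w\rangle|^2 .
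\end{equation}
Let $D$ be a binary code. Write $|W_{D^m}(w)|^2$ as a sum over pairs $(x+y,x)$ of words, and apply the MacWilliams identity in $x$. We obtain
\begin{equation}\label{eq-amb}
|W_{D^m}(w)|^2=|D^\perp|^{-m}W_Z(\cA_w)\le|D^\perp|^{-m}W_Z(|\cA_w|),\qquad Z=D^m\times(D^\perp)^m .
\end{equation}

A unit vector $w$ is a {\em stabilizer state} if $|\cA_w|$ is the indicator of a subspace, which has dimension $m$ by \eqref{eq-moyal}. Then $w$ is an eigenvector of $U_{a,\xi}$ for every $(a,\xi)$ in this subspace. By \cite{DDM}, the stabilizer states are exactly the normalized multiples of the flat vectors $s$ supported on a coset $a+H$ and given there by
\begin{equation}\label{eq-stab}
s\Big(a+\sum_{j=1}^tx_ju_j\Big)=\mathrm i^{\sum_jc_jx_j}(-1)^{\sum_{j<l}c_{jl}x_jx_l},\qquad x_j\in\{0,1\}.
\end{equation}
Here $c_j\in\Z/4\Z$ and $c_{jl}\in\Z/2\Z$. We fix a basis $u_1,\dots,u_t$ of each subspace $H$, and a representative $a$ of each coset, with $a=0$ for $H$ itself. In this section $\cS$ is the set of vectors \eqref{eq-stab}. For the role of the associated Clifford group in the theory of self-dual codes, see \cite{NRS}.

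\begin{lem}\label{lem-stab}
Suppose that $D$ has property {\rm(E)}, that $b(D)=o(n)$ and that $\dim D/n\to1/2$.

{\rm(1)} For each $s\in\cS$ there is an integer $\nu$, depending only on $s$, such that for all sufficiently small $z\perp s$,
$$|W_{D^m}(s+z)|^2\le h^n\big(|D|/|D^\perp|\big)^\nu e^{Kn\mx z^3}.$$

{\rm(2)} Let $r=2$. For each $\eps>0$ there is $c>0$ such that, for large $n$, $|W_{D^m}(w)|\le e^{-cn}\|w\|_2^n$ whenever $w$ is not $\eps$-close to any $s\in\cS$.
\end{lem}

\begin{proof}
(1) Put $v=s/\sqrt h$ and $w=(s+z)/\sqrt h$, and let $\Lambda$ be the support of $\cA_v$. Off $\Lambda$ we have $\cA_w=O(\mx z)$. On $\Lambda$ the terms linear in $z$ vanish, because $v$ is an eigenvector and $z\perp v$. So $\cA_w\overline{\cA_v}=1+\tau$ on $\Lambda$, with $\tau=O(\mx z^2)$. By \eqref{eq-moyal}, $\tau$ has mean zero. Hence the mean of $|\cA_w|$ on $\Lambda$ is $1+O(\mx z^4)$.

Divide $|\cA_w|$ by this mean, and apply Lemma \ref{lem-cubic} in \eqref{eq-amb}. The claim follows, with $\nu$ the number of elements of a fixed information set of $\Lambda$ among the first $m$ coordinates.

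(2) Otherwise, along a subsequence, there are unit vectors $w_n\to w$ such that $|W_{D^m}(w_n)|\ge e^{-o(n)}$ and $w$ is not a stabilizer state. By \eqref{eq-moyal}, $\mu_n=|\cA_{w_n}|^2/Q$ is a probability distribution on $\F_2^{2m}$. By \eqref{eq-amb}, $W_Z(\sqrt{\mu_n})\ge e^{-o(n)}$.

We now use Ball's convolution argument for Brascamp--Lieb inequalities (see \cite{BCCT}). Lemma \ref{lem-BL}, applied to each factor of $Z$ in turn, shows that $\sum_{x\in Z}\prod f_i(x_i)\le e^{o(n)}\prod\|f_i\|_2$ for all $f_i\geq 0$. So every distribution $\mu$ satisfies
$$W_Z(\sqrt\mu)^2=\sum_{y\in Z}\sum_{x\in Z}\prod_i\sqrt{\mu(x_i)\mu(x_i+y_i)}\le e^{o(n)}W_Z(\sqrt{\mu*\mu}).$$
Consequently, if $N$ is any fixed power of $2$, then
\begin{equation}\label{eq-ball}
W_Z\big(\sqrt{\mu_n^{*N}}\big)\ge e^{-o(n)} .
\end{equation}

Let $\mu=\lim\mu_n$, and let $\Lambda$ be the span of its support. Since $\mu(0)=1/Q>0$, the powers $\mu^{*N}$ converge to the uniform distribution on $\Lambda$. Since $w$ is not a stabilizer state, $\mu$ is not uniform on $\Lambda$. Taking Fourier transforms, we see that no $\mu^{*N}$ is uniform on $\Lambda$ either.

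Let $F_n$ be the multiple of $\sqrt{\mu_n^{*N}}$ with mean $1$ on $\Lambda$, and put $\theta_n=\|F_n-1_\Lambda\|_2$. Then $\theta_n\to\theta>0$, and we can make $\theta$ as small as we wish by the choice of $N$. As $\|F_n\|_2^2=|\Lambda|+\theta_n^2$, Lemma \ref{lem-cubic} gives
$$W_Z\big(\sqrt{\mu_n^{*N}}\big)=\frac{W_Z(F_n)}{\|F_n\|_2^n}\le e^{Kn\theta_n^3+o(n)}\Big(1+\frac{\theta_n^2}{|\Lambda|}\Big)^{-n/2},$$
where $K$ does not depend on $N$. For small $\theta$ this contradicts \eqref{eq-ball}.
\end{proof}

\subsection{Three limiting distributions}

For $e\in\{0,1\}$, let $\pi^{(e)}$ be the law on the nonnegative integers with generating function
\begin{equation}\label{eq-PR}
\sum_{j\ge0}\pi^{(e)}(j)z^j=\prod_{i\ge e}\frac{1+2^{-i}z}{1+2^{-i}} .
\end{equation}
The law $\pi^{(0)}$ is that of Poonen and Rains \cite{PR}. It describes the intersection of two random maximal isotropic subspaces of a large hyperbolic quadratic space over $\F_2$.

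\begin{theorem}\label{thm-half}
Let $C_1,C_2$ be binary $[n,k]$ codes with $k/n\to1/2$, with defects $o(n)$ and with property {\rm(E)}. For example, they may be any doubly transitive codes with $k/n\to1/2$.
\begin{itemize}
\item[\rm(1)] If \eqref{eq-adm} holds and $n-\dim\Hull(C_1)-\dim\Hull(C_2)\to\infty$, then $\ell(\sigma)$ converges in distribution to $\pi_2$.
\item[\rm(2)] If $C_1$ and $C_2$ are self-dual and both are doubly even, then $\ell(\sigma)-1$ converges in distribution to $\pi^{(0)}$.
\item[\rm(3)] If $C_1$ and $C_2$ are self-dual and at least one is not doubly even, then $\ell(\sigma)-1$ converges in distribution to $\pi^{(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $A=\F_2^m$, $f=W_X$, $g=W_Y$ and $r=2$. By Lemmas \ref{lem-BL} and \ref{lem-stab}, Proposition \ref{prop-loc} applies with $B=e^{o(n)}$, and its error term is $o(1)$. Apply Lemma \ref{lem-coef} with all radii equal to $(j/n)^{1/3}$. The factors $(|D|/|D^\perp|)^\nu$ in Lemma \ref{lem-stab}(1) for $D=C_1$ and $D=C_2^\perp$ cancel. Hence $|[f_j^s,g_j^s]|\le(K(j/n)^{1/3})^j$ for $1\le j\le J$. By \eqref{eq-sum},
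\begin{equation}\label{eq-half}
\E2^{m\ell(\sigma)}=\sum_{s\in\cS}\Theta_{C_1}(s)\overline{\Theta_{C_2^\perp}(s)}+o(1),
\end{equation}
where $\Theta_D(s)=|D|^{-t}W_{D^m}(s)$ in the notation of \eqref{eq-stab}. If $a\ne0$ and $\one\notin D$, then $\Theta_D(s)=0$. Otherwise $\Theta_D(s)$ is the mean of
$$\psi(x)=\mathrm i^{\sum_jc_j\wt(x^j)}(-1)^{\sum_{j<l}c_{jl}\,x^j\cdot x^l}$$
over $x=(x^1,\dots,x^t)\in D^t$.

(1) Let $\mathbf c$ be the binary symmetric matrix with off-diagonal entries $c_{jl}$ and diagonal entries $c_j\bmod2$. We have $\psi(x+y)=\psi(x)\psi(y)(-1)^{\beta(x,y)}$, where $\beta$ is the tensor product of $\mathbf c$ with the inner product on $D$. Expanding the square shows that $|\Theta_D(s)|^2\le2^{-\operatorname{rank}\beta}$. If $\mathbf c\ne0$, this is at most $|\Hull(D)|/|D|$. The corresponding term of \eqref{eq-half} then has squared modulus at most
$$2^{\dim\Hull(C_1)+\dim\Hull(C_2)-n}=o(1).$$
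The vectors with $\mathbf c=0$ are, up to sign, the functions $\chi1_{a+H}$. By Lemma \ref{lem-mainterm}, their total contribution is the number of subspaces of $A$. Apply Lemma \ref{lem-mom}.

(2) Both codes contain $\one$, and $\psi=1$. So every term of \eqref{eq-half} equals $1$. Counting the vectors \eqref{eq-stab} with the $q$-binomial theorem gives
$$\E2^{m(\ell(\sigma)-1)}\to2^{-m}\sum_{t=0}^m\binom mt_{\!2}2^{m-t}\,4^t\,2^{\binom t2}=\prod_{j=1}^m(1+2^j).$$
By \eqref{eq-PR}, these are the moments of $\pi^{(0)}$. They are $O(2^{m(m+1)/2})$, and the generating function of $\pi^{(0)}$ vanishes at $-1$. By Lemma \ref{lem-mom}, it remains to show that $\E(-1)^{\ell(\sigma)}=0$.

Modulo $\one$, doubly even self-dual codes are the maximal totally singular subspaces of the quadratic space $\one^\perp/\langle\one\rangle$ with the form $\wt/2\bmod2$. Such subspaces fall into two families, and two of them lie in the same family exactly when their intersection has even codimension in each. Let $C$ be such a code, let $\tau$ be a fixed transposition, and let $y$ be the word of weight $2$ on the transposed positions. Then $\tau(x)=x+(x\cdot y)y$ and $y\notin C$, so $C\cap\tau(C)=C\cap y^\perp$ has codimension $1$. Thus $\tau$ exchanges the families, and $\ell(\tau\sigma)$ and $\ell(\sigma)$ have opposite parities.

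(3) On a self-dual code that is not doubly even, $\wt/2\bmod2$ is a nonzero linear form. Hence the terms of \eqref{eq-half} with some $c_j$ odd vanish, and the other terms equal $1$. Replacing $4^t$ by $2^t$ in the count above gives
$$\E2^{m(\ell(\sigma)-1)}\to\prod_{j=0}^{m-1}(1+2^j).$$
These are the moments of $\pi^{(1)}$. They are $O(2^{m(m-1)/2})$, so Lemma \ref{lem-mom} applies.
\end{proof}

\begin{example}
The Reed--Muller code $C=\mathcal R(t,2t+1)$, $t\geq 1$, is doubly transitive, self-dual and doubly even. As $t\to\infty$, the probability that $C\cap\sigma(C)=\{\mathbf0,\one\}$ tends to $\pi^{(0)}(0)=0.2097\ldots$, and $\E|C\cap\sigma(C)|\to6$. For comparison (see also \cite{Yos}), the same mean for the extended Golay code is
$$2+2\cdot759^2\Big/\binom{24}8+2576^2\Big/\binom{24}{12}=6.020\ldots.$$
\end{example}

\begin{remark}
Property (E) cannot simply be omitted. The code $C=\{(x,x):x\in\F_2^k\}$ is cyclic and self-dual. For $C_1=C_2=C$, the number $\ell(\sigma)$ counts the cycles in the union of a fixed and a random perfect matching, and it tends to infinity in probability.
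\end{remark}

\section{Conclusion}

We have found the limiting law of the intersection dimension of two codes under a random isometry, for semistable codes and for asymptotically optimal codes of rate bounded away from $1/2$. For such binary codes, the condition of Li, Shi and Ling for the existence of one LCP already implies that a proportion tending to $0.2887\ldots$ of all permutations give LCPs. The same method gives the Cohen--Lenstra law over $\Z_p$, and three different laws for binary codes of rate near $1/2$ with property (E).

Our results concern a fixed field. They do not cover dimensions or codimensions below $(\log n)^3$. Near rate $1/2$ they leave open the nonbinary case, codes without property (E), and pairs that are within bounded distance of being self-dual without both being self-dual.

\end{document}
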